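# On a concise criterion for a light scalar pole in ππ scattering → two phase shifts suffice

Claude

*Autonomous unpublished manuscript*

This work takes up a question posed by Minkowski [1]: can the I = 0 s-wave phase shift be described by a wide resonance near 1 GeV ("gb"), the f0(980), the f0(1500) and a background, with no light pole? Ref. [1] answers yes, and rejects every pole within 150 MeV of √s = 500 − i 250 MeV.

I derive an exact inequality which shows that a light pole cannot be avoided. In its simplest form it says that, if |S| ≥ 1 on the left-hand cut,

$$\delta(800\ \mathrm{MeV})<2.926\;\delta(M_K)\quad\Longrightarrow\quad \text{a second-sheet pole with } \mathrm{Re}\,s<(567\ \mathrm{MeV})^2 . \tag{1}$$

Crossing symmetry then controls the nearby left-hand cut. On the remainder it suffices that a geometric mean of |S| exceed 1/25. The result holds for any number of other resonances and any inelasticity at higher energies. It applies to the phase shifts of ref. [1] as well.

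The most accurate pole positions come from Roy-type equations [2, 3]:

$$\sqrt{s_\sigma}=441^{+16}_{-8}-i\,272^{+9}_{-12.5}\ \mathrm{MeV},\qquad \sqrt{s_\sigma}=457^{+14}_{-13}-i\,279^{+11}_{-7}\ \mathrm{MeV}. \tag{2}$$

They are obtained by numerical integration over the absorptive parts of all three isospin channels, up to the Regge region. Bootstrap fits [4] and neural-network ensembles [5] also find the pole, within flexible families of fitted amplitudes.

The closest earlier work is that of Xiao, Zheng, Zhou and collaborators [6, 7]. They factorize S into pole terms and a cut term, estimate the latter in chiral perturbation theory, find it repulsive, and infer the σ from fits. Both the factorization and the idea that a repulsive cut calls for a pole are theirs. In that approach the sign of the background is an empirical finding [8], and distant poles are examined by adding one more to the fit [7]. The use of a monotonicity property of the phase goes back to Wigner [9].

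To my knowledge, three things below are new:

- a combination of two phases to which inelasticity and *all* heavier poles contribute with one sign;
- a bound on the nearby left-hand cut that needs no chiral expansion;
- the resulting existence theorem, which involves no fit, together with its optimality.

The theorem does not improve the error bars in eq. (2).

## Hypotheses

I work in the isospin limit, in units $m_\pi=1$, with $t=t^0_0$ and

$$S=1+2i\rho\,t,\qquad \rho=\sqrt{1-4/s},\qquad q=s\rho=\sqrt{s(s-4)} . \tag{3}$$

The variable ρ maps the cut s-plane onto Im ρ > 0. The right-hand cut becomes −1 < ρ < 1, and the left-hand cut becomes the rest of the real axis. Since $S^{II}=1/S$, zeros of S on the first sheet are poles on the second.

- **H1.** The amplitude t is real analytic in the plane cut along s ≤ 0 and s ≥ 4, continuous up to the cuts, and polynomially bounded.
- **H2.** |S| ≤ 1 for s ≥ 4, and $S=e^{2i\delta}$ for $4\le s\le s_e$, with δ real, continuous and δ(4) = 0.
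- **H3.** S has no zero on the left-hand cut and stays away from 0 as s → 0.

H1 is the usual consequence of the Mandelstam representation, as in ref. [7]. It is stronger than the axiomatic analyticity behind ref. [2]. The last part of H3 holds whenever t(0) ≠ 0, as current algebra predicts.

## Meromorphic factors and background

Let $z_n$ be the zeros of S with Im $z_n$ ≥ 0, repeated according to multiplicity. Put $\nu_n=1$ for a complex zero and $\nu_n=\tfrac12$ for a real one. A zero z and its conjugate give, with ζ = ρ(z), the factor

$$e^{2i\theta(z;s)}=\frac{|\zeta|^2-\rho^2+2i\rho\,\mathrm{Im}\,\zeta}{|\zeta|^2-\rho^2-2i\rho\,\mathrm{Im}\,\zeta},\qquad \theta(z;s)=\arg(\zeta-\rho)-\arg(\zeta+\rho)\in[0,\pi]. \tag{4}$$

This is the minimal meromorphic factor of ref. [1] with ρ in place of the momentum. The replacement makes it unimodular on *both* cuts. For $4<s<s_e$ the background is then fixed by |S|:

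$$\delta(s)=\sum_n\nu_n\,\theta(z_n;s)+\int_{\rho(s_e)}^{1}\frac{\rho\;d\mu(x)}{x^2-\rho^2}-\frac1\pi\int_1^\infty\frac{\rho\,\ln|S(x)|\;dx}{x^2-\rho^2},\qquad d\mu\ge0 . \tag{5}$$

Here x denotes real values of the variable ρ.

*Derivation.* By H1, $S\,(1-\rho^2)^N/(\rho+i)^{2N+1}$ is bounded in Im ρ > 0 for some N, and the multiplier is an outer function. The canonical factorization theorem [10] therefore writes S as a product of four factors:

- a constant phase;
- the Blaschke product of its zeros;
- an inner factor with a positive singular measure;
- the outer function determined by the boundary values of |S|.

The singular measure vanishes near every boundary point at which |S| is bounded below. By H2 and H3 it is confined to $\rho(s_e)\le|x|\le1$.

Real analyticity makes the zeros and measures symmetric under $\rho\to-\bar\rho$. Combine x with −x and fix the constant by S = 1 at threshold. This gives eq. (5), where dμ is the singular measure plus $-\ln|S|\,dx/\pi$, which is positive by H2. The sum converges by the Blaschke condition. ∎

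## To eq. (5): the criterion

Choose $4<s_1<s_2<s_e$ and write $\delta_j,\rho_j,q_j$ for the values at $s_j$. With $R=q_2/q_1$ define

$$X=R\,\delta_1-\delta_2,\qquad \Phi(z)=R\,\theta(z;s_1)-\theta(z;s_2),\qquad s_*=\max\Big\{s_1,\ \frac{4+s_1+s_2}{3}\Big\}. \tag{6}$$

The kernel in eq. (5) equals $q/[4+s(x^2-1)]$. The same combination of kernels is therefore πw(x), with

$$w(x)=\frac{q_2\,(s_2-s_1)\,(x^2-1)}{\pi\,[4+s_1(x^2-1)]\,[4+s_2(x^2-1)]} . \tag{7}$$

Both brackets are positive for $x>\rho_2$. So w ≤ 0 on the inelastic cut and w > 0 on the left-hand cut. Equation (5) becomes the sum rule

$$\sum_n\nu_n\Phi(z_n)=X+\Lambda+\pi\!\int|w|\,d\mu,\qquad \Lambda=\int_1^\infty w(x)\ln|S(x)|\,dx . \tag{8}$$

**Lemma 1.** *Φ(z) ≤ 0 for Re z ≥ $s_*$. Moreover $|\Phi(z)|\le q_2(s_2-s_1)/(2d^2)$, where d is the distance of z from the positive real axis.*

*Proof.* Direct differentiation gives

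$$\frac{d}{dz}\ln\frac{\zeta-\rho}{\zeta+\rho}=\frac{q(s)}{q(z)\,(z-s)} ,$$

and θ → 0 as z → ∞. Hence, along any path in the upper half plane,

$$\Phi(z)=q_2(s_2-s_1)\,\mathrm{Im}\int_z^\infty\frac{ds'}{D(s')},\qquad D(s')=q(s')\,(s'-s_1)(s'-s_2). \tag{9}$$

First let $s_*\le u=\mathrm{Re}\,z\le s_2$, and integrate along $s'=u+iv$. There arg D = 3π/2 − γ, with

$$\gamma=\tfrac12\arctan\frac uv+\tfrac12\arctan\frac{u-4}v+\arctan\frac{u-s_1}v-\arctan\frac{s_2-u}v .$$

Clearly γ < π. The arctangent is increasing and subadditive for non-negative arguments, so

$$\gamma\ \ge\ \arctan\frac{2u-4-s_1}{v}-\arctan\frac{s_2-u}{v}\ \ge\ 0 .$$

The last step is the condition $3u\ge4+s_1+s_2$. Thus Im(ds′/D) = −sin γ dv/|D| ≤ 0, and Φ ≤ 0.

In the quadrant Re z > $s_2$, Im z > 0, the function Φ is bounded and harmonic. It vanishes on the real boundary and has just been shown to be ≤ 0 on the vertical one. The maximum principle gives Φ ≤ 0 throughout.

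For the second statement, use the vertical ray if Re z ≥ 0; on it $|D|\ge v^3$. Use the radial ray if Re z < 0; on it $|D|\ge|s'|^3$. In both cases the integral in eq. (9) is at most 1/(2d²) in modulus. ∎

The last term in eq. (8) is non-negative, and by Lemma 1 the zeros with Re z ≥ $s_*$ do not increase the left side. This proves the following.

**Theorem.** *Under H1–H3,*

$$\sum_{\mathrm{Re}\,z_n<s_*}\nu_n\,\Phi(z_n)\ \ge\ X+\Lambda . \tag{10}$$

*In particular, if X + Λ > 0, there is a second-sheet pole with Re s < $s_*$.*

In words: if the left-hand cut is repulsive and no such pole exists, then $\delta(s)/\sqrt{s(s-4)}$ cannot be smaller at $s_2$ than at $s_1$.

From now on $\sqrt{s_1}=M_K=497.6$ MeV and $\sqrt{s_2}=800$ MeV. With $m_\pi=139.57$ MeV,

$$s_1=12.711,\quad s_2=32.855,\quad \rho_1=0.82783,\quad \rho_2=0.93715,\quad R=2.926,\quad s_*=16.52 . \tag{11}$$

Since $\sqrt{s_*}=567$ MeV, eq. (1) follows. All numbers below are evaluations of the closed formulas displayed.

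## To table 1: the left-hand cut

Put $\chi_j=\operatorname{artanh}\rho_j$ and $x_0=\rho(s_0)$. The weight of the part $s<s_0$ of the left-hand cut is

$$W(s_0)=\int_1^{x_0}w\,dx=\frac R\pi\Big(\chi_1-\operatorname{artanh}\frac{\rho_1}{x_0}\Big)-\frac1\pi\Big(\chi_2-\operatorname{artanh}\frac{\rho_2}{x_0}\Big). \tag{12}$$

| $s_0$ | artanh($\rho_1/x_0$) | artanh($\rho_2/x_0$) | $W(s_0)$ |
|---|---|---|---|
| −∞ | 1.1812 | 1.7141 | 0 |
| −32 | 1.0466 | 1.3917 | 1.30° |
| −12 | 0.9013 | 1.1317 | 4.32° |
| −8 | 0.8216 | 1.0086 | 6.33° |
| −4 | 0.6706 | 0.7976 | 10.53° |
| 0 | 0 | 0 | 31.77° |

*Table 1: weights along the left-hand cut.*

The interval −12 ≤ s < 0 carries 86% of the weight. There crossing expresses the discontinuity through absorptive parts below the four-pion threshold (see e.g. eq. (45) of ref. [6]):

$$\mathrm{Im}\,t(s+i0)=-\frac{2}{4-s}\int_4^{4-s}\!ds'\,\Big[\tfrac13A^0+A^1+\tfrac53A^2\Big], \tag{13}$$

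$$A^I=\sum_\ell(2\ell+1)\,\mathrm{Im}\,t^I_\ell(s')\,P_\ell(y),\qquad y=1+\frac{2s}{s'-4}\le-1 .$$

Under Mandelstam analyticity these series converge for s > −32. Only an upper bound on the I = 1 part is needed. With $p^2=(s'-4)/4$, I assume:

- **H4.** Equation (13) holds for −12 ≤ s < 0, and there $|A^1|\le3\,|y|\,\rho(s')\,(p^2/10)^2$.

The right side is the absorptive part of a p-wave with $|t^1_1|=0.1\,p^2$. The physical $|t_1^1|/p^2$ rises from 0.038 at threshold to about 0.07 at s′ = 16 [11], and the higher odd waves are negligible there. So H4 leaves a factor of about two or more in $A^1$.

**Lemma 2.** *For −12 ≤ s < 0 and Q = −s/4,*

$$|S(s)|\ \ge\ \mathrm{Re}\,S(s)\ \ge\ 1-\frac{0.08\,Q^3}{1+Q}. \tag{14}$$

*Proof.* On the left-hand cut ρ is real, so Re S = 1 − 2ρ Im t. The amplitudes $A^0$ and $A^2$ contain only even ℓ, for which $P_\ell(y)\ge1$. By unitarity they are non-negative, and can only increase Re S. Hence

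$$\mathrm{Re}\,S\ \ge\ 1-\frac{\rho(s)}{1+Q}\int_4^{4-s}|A^1|\,ds' .$$

In the integral, 0 ≤ p² ≤ Q, |y| = 2Q/p² − 1 and ρ(s′) ≤ 1/ρ(s). By H4 it is therefore at most

$$\frac{0.12}{\rho(s)}\int_0^Q(2Qp^2-p^4)\,dp^2=\frac{0.08\,Q^3}{\rho(s)}. \qquad ∎$$

The bound (14) decreases with Q and equals 0.96, 0.786 and 0.46 at Q = 1, 2 and 3. By table 1, the contribution of −12 ≤ s < 0 to Λ is at least

$$-\,(21.24^\circ\times0.041+4.21^\circ\times0.241+2.01^\circ\times0.777)\ >\ -3.5^\circ .$$

Let m be the geometric mean of |S| over s < −12, taken with the weight w. Equation (10) gives the main result.

**Corollary.** *Under H1–H4, with $s_e>(800\ \mathrm{MeV})^2$,*

$$\sum_{\mathrm{Re}\,z_n<s_*}\nu_n\Phi(z_n)\ \ge\ Y\equiv2.926\,\delta_1-\delta_2-3.5^\circ+4.32^\circ\,\ln\min(m,1). \tag{15}$$

*If Y > 0, there is a second-sheet pole with Re s < (567 MeV)².*

## To table 2: the phase shifts

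The Roy analysis gives $\delta_1=39.2^\circ\pm1.5^\circ$ [11, 12]. Ref. [2] adopts the deliberately wide range $\delta_2=82.3^{+10}_{-4}$ degrees. Only the lower limit on $\delta_1$ and the upper limit on $\delta_2$ matter.

The argument does not depend on accepting these values. I also evaluate eqs. (2) and (5)–(7) of ref. [1], with the parameters listed there for its figure 4. The contributions to $(\delta_1,\delta_2)$ are:

- gb: (21.31°, 49.76°);
- f0(980): (1.83°, 7.11°);
- background: (9.56°, 11.09°) for $K_1=0.59$ GeV, or (6.53°, 7.57°) for $K_1=0.67$ GeV.

Including the f0(1500) adds (1.25°, 2.81°), which raises X by 0.8°.

| input | $\delta_1$ | $\delta_2$ | X | pole forced if |
|---|---|---|---|---|
| refs. [2, 11], central | 39.2° | 82.3° | 32.4° | m ≥ 1/700 |
| refs. [2, 11], least favourable limits | 37.7° | 92.3° | 18.0° | m ≥ 1/25 |
| ref. [1], $K_1=0.59$ GeV | 32.70° | 67.96° | 27.7° | m ≥ 1/250 |
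| ref. [1], $K_1=0.67$ GeV | 29.67° | 64.44° | 22.4° | m ≥ 1/70 |

*Table 2: the criterion (15) for four sets of phases.*

The lower bound on m is a hypothesis, but a weak one. Any real amplitude on the left-hand cut, such as that of current algebra, has |S| ≥ 1. The chiral loop estimates also give a repulsive cut [6, 7]. To escape the corollary, t would have to stay within a few per cent of i/(2ρ), in geometric mean, for s < −12.

The distant part of the cut matters even less. Suppose the mean over −32 < s < −12 is at least 1/2. Then in the least favourable row the mean over s < −32 may be as small as $10^{-4}$, because

$$14.5^\circ-3.02^\circ\ln2-1.31^\circ\ln10^4>0 .$$

The poles of ref. [1] have Re s ≈ 0.80, 0.98 and 2.28 GeV², all above $s_*=0.32$ GeV². By Lemma 1 none of them helps to satisfy eq. (15). Explicitly, eq. (4) gives

$$\Phi(\mathrm{gb})\approx2.926\times8.5^\circ-30.1^\circ\approx-5^\circ,\qquad \Phi(\sigma)\approx2.926\times45.8^\circ-83.6^\circ\approx+50^\circ , \tag{16}$$

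where the σ is taken at s = 6.2 + 12.3 i [2].

The parametrization of ref. [1] escapes the theorem because it violates H1. Its background phase is $(K/K_1)^3e^{-BK^2}$, with $K^2=s-4m_\pi^2$. At K = iκ this gives

$$|S_{bg}|=\exp\big[\,2(\kappa/K_1)^3\,e^{B\kappa^2}\big],$$

which is doubly exponential in |s|. Its phases at the two energies cannot be reproduced with its pole content by any amplitude obeying H1–H4 and m ≥ 1/70.

*Four-pion inelasticity.* Ref. [1] takes the wave to be elastic below the $K\bar K$ threshold, as I have done up to $s_e$. This can be relaxed. Let η = |S| be Hölder continuous, positive and non-increasing on 16 ≤ s ≤ 42. That interval contributes the principal value $\int w\ln\eta\,dx$ to eq. (8).

The function $w\,[\ln\eta-\ln\eta(s_2)]$ is non-negative there. So the contribution is at least $\ln\eta(s_2)$ times

$$\mathrm{PV}\!\int w\,dx=\frac1{2\pi}\Big[R\ln\frac{x-\rho_1}{x+\rho_1}-\ln\frac{|x-\rho_2|}{x+\rho_2}\Big]_{x=\rho(16)}^{x=\rho(42)}=45.2^\circ .$$

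For $\eta(s_2)\ge0.99$ the loss is below 0.5°, and every row of table 2 remains valid.

## To eq. (15): the nature of the pole

**Distance.** Suppose there are n zeros with Re z < $s_*$ and Im z ≥ 0. One of them has Φ ≥ Y/n. By Lemma 1 it satisfies

$$d^{\,2}\le311\,n/Y\qquad(Y\text{ in radians}). \tag{17}$$

For m ≥ 1, every row of table 2 has Y ≥ 14.5°, so that $d<0.69\sqrt n$ GeV². A single pole therefore cannot be moved far away.

**It is not a virtual state.** A zero in 0 < s < 4 requires $t=\tfrac12\sqrt{s/(4-s)}\ge s/4$. This is more than five times the current algebra amplitude, 0.046 (s − ½). Any estimate t < s/4 on this interval excludes it.

**It is not narrow, unless the left-hand cut is large.** Let $M_j$ be the geometric mean of |S| on the left-hand cut with weight $dx/(x^2-\rho_j^2)$. The first two terms of eq. (5) are non-negative, so every complex zero obeys

$$\theta(z;s_j)\le\delta_j+(\chi_j/\pi)\ln M_j . \tag{18}$$

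For $M_2\le9$ and $\delta_2\le92.3^\circ$ this gives $\theta(z;s_2)<162^\circ$. A resonance below 800 MeV has $\theta(z;s_2)\to180^\circ$ as its width tends to zero, so that limit is excluded.

## To eq. (10): optimality

For c ≥ 0 and real h, consider

$$S=\exp\Big\{2i\Big[c\,q-\frac h\pi\operatorname{artanh}\rho\Big]\Big\}. \tag{19}$$

In Im ρ > 0 one has Im q > 0 and 0 < Im artanh ρ < π/2. So this function is bounded and has no zeros. It is elastic at all energies, has $|S|=e^h$ on the left-hand cut, and obeys H1–H3. It reproduces given phases $\delta_1,\delta_2$ for

$$h=-\frac{X}{W(0)},\qquad c=\frac{\delta_2\chi_1-\delta_1\chi_2}{q_2\chi_1-q_1\chi_2}.$$

Here c ≥ 0 whenever $\delta_1>0$ and $\delta_2\ge1.46\,\delta_1$, which covers all of table 2.

For this amplitude X + Λ = 0, so the threshold in the theorem cannot be lowered. If X ≤ 0, it has |S| ≥ 1 on the left-hand cut. Thus, among amplitudes with H1–H3 and |S| ≥ 1 there, two such phases force a pole *if and only if* X > 0. The examples (19) are single-channel amplitudes and are not claimed to satisfy crossing.

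The value of $s_*$ in Lemma 1 is also nearly optimal. Expanding eq. (9) at large Im z shows that the curve Φ = 0 approaches $\mathrm{Re}\,z=(2+s_1+s_2)/3=15.86$, compared with $s_*=16.52$.

## Concluding remarks

1) Under H1–H4 and m ≥ 1/25, the inequality 2.926 δ(M_K) − δ(800 MeV) ≥ 18° forces a second-sheet pole with Re s < (567 MeV)². The proof uses no parametrization, no scattering lengths, no I = 2 data and no Regge model. It needs no phase shift above 800 MeV and no assumption on the number of heavier resonances.

2) The phase shifts of ref. [1] satisfy this inequality. Doubts about the πN → ππN analyses, of the size considered there, do not remove the light pole. A wide state near 1 GeV is not excluded, but it cannot replace that pole.

3) The advance over refs. [2–7] lies in how little input the existence of the pole requires, and in having a sharp inequality in place of a numerical search. The price is analyticity in the whole cut plane and the bound on m. The localization is much coarser than eq. (2) and does not by itself place the pole inside the 150 MeV disc of ref. [1]. That step still rests on refs. [2, 3].
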